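# Parametric derivatives of random scattering matrices to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $S$ matrix of a chaotic cavity as a function of the energy and of external parameters. For any number $M$ of channels and $\beta=1,2,4$ it converges, in the limit of many bound states, to a matrix continued fraction with independent Lorentzian, inverse Wishart and Gaussian coefficients. This gives the joint law of all parametric derivatives of $S$, previously known up to first order. We derive the exact joint law of an eigenphase, its slope and its curvature for arbitrary channel couplings. For ideal coupling the curvature is a generalized Cauchy variable multiplied by an explicit independent scale. Its tail has the closed-system form only for $M>4+2/\beta$.

## I. Introduction

Fluctuations in chaotic scattering are commonly described by coupling a random Hamiltonian with $N$ bound states to $M$ open channels [1,2]. If the Hamiltonian depends on parameters $x=(x_1,\dots,x_p)$, such as gate voltages or the shape of the cavity, the model reads

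$$
S=\frac{1+iF}{1-iF},\qquad F(z)=W^\dagger\frac{1}{H_0-\mathcal A(z)}W,\qquad \mathcal A(z)=E+\sum_{r=1}^p x_rV_r ,\tag{1.1}
$$

where $z=(E,x)$. The matrices are real, complex or quaternion for $\beta=1,2,4$. "Unitary" refers to the same field, except for $S$ and its factors, and Kramers pairs are counted once.

A *standard Gaussian* matrix has independent entries with density $\propto e^{-\beta|w|^2/2}$. A *Gaussian Hermitian* matrix has density $\propto e^{-\beta\,\mathrm{tr}V^2/4}$. We take $H_0/\sqrt N,V_1,\dots,V_p$ to be independent and Gaussian Hermitian, so that the mean level spacing at the band centre is $\pi$. The coupling obeys $W^\dagger W=N\gamma$ with $\gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_M)>0$, and it is ideal for $\gamma=1$. The limit $N\to\infty$ is taken at fixed $M$, $p$ and $z$.

Šeba, Życzkowski and Zakrzewski [3] studied the motion of the eigenphases $\theta_m$ of $S$ and gave heuristic formulas for the distribution of their slopes. They argued that for large $M$ the curvatures follow the generalized Cauchy law

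$$
p_\beta(k)=c_\beta(1+k^2)^{-1-\beta/2},\qquad c_\beta=\frac{\Gamma(1+\beta/2)}{\sqrt\pi\,\Gamma((1+\beta)/2)},\tag{1.2}
$$

which governs the levels of closed systems [4,5]. At finite $M$ they observed deviations, for which they had no formula. They also asked for an ensemble of parameter-dependent $S$ matrices, defined without a Hamiltonian, that reproduces all parametric statistics of (1.1).

First derivatives are now well understood. Exact slope distributions were found in Refs. [6,7]. Brouwer, Frahm and Beenakker [8] obtained the joint law of $S$, $\partial_ES$ and $\partial_xS$ for ideal coupling, and nonideal coupling was treated in Refs. [9,10]. Two-point parametric correlators are also known [6,11]. The stub model [8] reproduces the parametric dependence, but only in the limit of an infinite auxiliary matrix. To our knowledge neither the law of $\partial_x^2S$ nor the finite-$M$ curvature distribution has been found; see Ref. [2] for a recent review.

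Here we obtain the law of all derivatives. In particular, for ideal coupling and every $M$, the second derivatives of an eigenphase are distributed as

$$
\partial_E^2\theta\overset{d}{=}\tau^2\,C,\qquad \partial_x^2\theta\overset{d}{=}\big[2\tau+(\partial_x\theta)^2\big]\,C .\tag{1.3}
$$

Here $\tau=\partial_E\theta$ is the partial time delay, and $C$ has the density (1.2) and is independent of the slopes.

Section II derives a recursion for all Taylor coefficients of $F$. Section III applies it to slopes and curvatures. Section IV shows that it determines the whole function $S(z)$, and so provides the ensemble asked for in Ref. [3].

## II. Parametric Hamiltonian approach to the $S$ matrix

In this section $\gamma=1$. Other couplings follow from $F\to\gamma^{1/2}F\gamma^{1/2}$.

We need two families of $m\times m$ Hermitian random matrices, labelled by an integer $n\ge0$. The Lorentzian law $\mathcal L(m,n)$ and the inverse Wishart law $\mathcal I(m,n)$ are defined by

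$$
\begin{aligned}
K\sim\mathcal L(m,n):&\quad K\text{ has density}\propto\det(1+K^2)^{-\beta(m+n-1)/2-1},\\
Q\sim\mathcal I(m,n):&\quad \mathcal W=Q^{-1}>0\text{ has density}\propto(\det\mathcal W)^{\beta(m+2n)/2}e^{-\beta\,\mathrm{tr}\,\mathcal W/2}.
\end{aligned}\tag{2.1}
$$

The Cayley transform of $\mathcal L(m,0)$ is the circular ensemble, and $\mathcal L(1,1)$ is the law (1.2).

### A. Stability of the Taylor coefficients

With $G=H_0^{-1}$, $Y=GW$ and $K=W^\dagger GW$ we have

$$
F=K+\sum_{k\ge0}Y^\dagger\mathcal A\,(G\mathcal A)^kY .\tag{2.2}
$$

The right-hand side defines a power series in $z$ for any triple $(K,Y,G)$ independent of the $V_r$. Its law is unchanged by unitary rotations $(Y,G)\to(OY,OGO^\dagger)$ and by padding $Y$ and $G$ with zeros. We measure triples by the norm

$$
\|K\|+\|Y\|+\|G\|_*,\qquad \|G\|_*=\|G\|_{\rm HS}+|\mathrm{tr}\,G| .
$$

*On bounded sets of triples, each Taylor coefficient of (2.2) is Lipschitz in mean square over the $V_r$, uniformly in $N$.*

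To see this, write the difference of two coefficients as a telescoping sum and merge adjacent factors. Each term then has the form $y^\dagger V_{r_1}B_1V_{r_2}\cdots V_{r_l}y'$, and one of its factors contains the difference of the triples.

Pass to the real representation of dimension $\beta N$. There $V_r$ is a fixed linear combination of the matrices $uXu^{-1}$ and $uX^Tu^{-1}$, where $X$ has independent real Gaussian entries. The matrix $u$ is the identity or right multiplication by an imaginary unit. It commutes with the $B$'s, and $\mathrm{tr}\,uG=0$ for imaginary $u$.

Wick's theorem gives the mean square as a sum of an $N$-independent number of products of traces and of strings $y^TB\cdots By'$. Every trace contains at least one $B$. A trace with one factor is bounded by a constant times $\|B\|_*$, and a longer one by the product of the Hilbert–Schmidt norms. The strings are bounded in the same way, which proves the claim.

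### B. Replacement of the Gaussian ensemble

As in Brouwer's treatment of $S$ at one energy [12], we replace $H_0$ by a Lorentzian matrix, namely $N\mathbf G^{-1}$ with $\mathbf G\sim\mathcal L(N,0)$. To justify this we use two published facts about the eigenvalues $h_k$ of either ensemble.

1. Near zero they converge to the same point process, the $\mathrm{Sine}_\beta$ process of density $1/\pi$ [13].
2. The number of eigenvalues between $0$ and $s$ differs from its smooth (semicircle or Cauchy) value by at most $\mathrm{const}\cdot\log(2+|s|)$ in mean square, uniformly in $N$ [14].

Both smooth densities are even and bounded. Integration by parts therefore gives, for $R\ge2$,

$$
\Big\langle\Big|\sum_{|h_k|>R}h_k^{-1}\Big|+\sum_{|h_k|>R}h_k^{-2}\Big\rangle\le\mathrm{const}\,\frac{\sqrt{\log R}}{R}.\tag{2.3}
$$

In the eigenbasis of $H_0$, the matrix $W/\sqrt N$ is a uniformly distributed isometry. We may replace $W$ by a standard Gaussian matrix $w$, since this only multiplies $F$ on both sides by $(w^\dagger w/N)^{1/2}\to1$.

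Now discard the levels with $|h_k|>R$, as is done for random Herglotz functions in Ref. [15]. Given the spectrum, the mean square change of the triple is at most a constant times $|\sum h_k^{-1}|^2+\sum h_k^{-2}$, with sums over the discarded levels. By (2.3) and Sec. II A, the Taylor coefficients change by an amount that tends to zero in probability as $R\to\infty$, uniformly in $N$.

For fixed $R$, the truncated coefficients have the same limit in both ensembles by fact 1. Hence it suffices to find the limit for the Lorentzian ensemble. We also see that $\|G\|_*$ is bounded in probability.

### C. Decomposition of a Lorentzian matrix

The next step is Hua's recursion [16] in block form. Let $\mathbf G\sim\mathcal L(N,n)$ and write

$$
\mathbf G=\begin{pmatrix}K&D\zeta^\dagger\\ \zeta D&\zeta K\zeta^\dagger+\Omega^{1/2}\mathbf G'\Omega^{1/2}\end{pmatrix},\qquad D=(1+K^2)^{1/2},\quad\Omega=1+\zeta\zeta^\dagger ,\tag{2.4}
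$$

with $K$ of size $m$. Then $K,\zeta,\mathbf G'$ are independent, and

$$
K\sim\mathcal L(m,n),\qquad \mathbf G'\sim\mathcal L(N-m,n+m),\qquad \zeta\overset{d}{=}\xi Q^{1/2},\tag{2.5}
$$

where $\xi$ is standard Gaussian and $Q\sim\mathcal I(m,n)$ is independent of it.

Indeed, the Schur complement of $K+i$ in $\mathbf G+i$ is $\Omega^{1/2}(\mathbf G'+i)\Omega^{1/2}$. Therefore

$$
\det(1+\mathbf G^2)=\det(1+K^2)\,(\det\Omega)^2\det(1+\mathbf G'^2).
$$

The Jacobian of (2.4) is $\det(1+K^2)^{\beta(N-m)/2}(\det\Omega)^{\beta(N-m-1)/2+1}$. The density thus factorizes, with the stated laws for $K$ and $\mathbf G'$ and the weight $(\det\Omega)^{-\beta(N+m+2n-1)/2-1}$ for $\zeta$. Integrating the Gaussian density of $\xi Q^{1/2}$ over $Q$ gives this same weight.

### D. The recursion

Let $F^{(N)}_{m,n}$ be the series (2.2) for $G=\mathbf G/N$ with $\mathbf G\sim\mathcal L(N,n)$, when $W$ is $\sqrt N$ times the first $m$ coordinate vectors. Then $K$ is the corner of (2.4), and $Y=(K;\zeta D)/\sqrt N$. (Semicolons denote vertical stacking.)

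Since $\mathbf G'$ is invariant and independent of $\zeta$, we may rotate so that $\zeta=\sqrt N(Q^{1/2};0)$. Here $Q=\zeta^\dagger\zeta/N$ converges in law to $\mathcal I(m,n)$, and $\Omega=(1+NQ)\oplus1$.

Put $N'=N-m$ and $G'=\mathbf G'/N'$, and let $W'$ be $\sqrt{N'}$ times the first $m$ coordinate vectors. By (2.5), the first $m$ rows and columns of $\mathbf G/N$, and those of $G'$, have norm $O(N^{-1/2})$ in probability. Substitute this in (2.4) and exchange the first two blocks of $m$ coordinates. Up to an error that tends to zero in the norm of Sec. II A, the pair $(Y,G)$ becomes

$$
\hat Y=\begin{pmatrix}Q^{1/2}D\\0\end{pmatrix},\qquad
\hat G=\begin{pmatrix}Q^{1/2}(K+W'^\dagger G'W')Q^{1/2}&Q^{1/2}W'^\dagger G'\\ G'W'Q^{1/2}&G'\end{pmatrix}.\tag{2.6}
$$

All norms involved are bounded in probability. For $n=0$ this was shown in Sec. II B. For $n>0$, apply (2.4) to $\mathcal L(N,0)$ with $m=n$. Apart from its first $n$ rows and columns, $\mathbf G'$ is then a compression of $\mathbf G$ of codimension $2n$, so the bound on $\|\cdot\|_*$ carries over.

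Split the perturbations in the same way as $\hat G$:

$$
V_r=\begin{pmatrix}v_r&\xi_r^\dagger\\ \xi_r&V_r'\end{pmatrix},\qquad
\mathcal A=\begin{pmatrix}\alpha&\tilde\eta\\ \eta&\mathcal A'\end{pmatrix},
$$

so that $\alpha=E+\sum x_rv_r$, $\eta=\sum x_r\xi_r$ and $\tilde\eta=\sum x_r\xi_r^\dagger$.

The key observation is that the standard Gaussian blocks $\xi_r$ act as *new channels* of the remaining system. With $g=(G'^{-1}-\mathcal A')^{-1}$ and $\mathbf W=(W',\xi_1,\dots,\xi_p)$, define

$$
F'=\mathbf W^\dagger g\,\mathbf W .
$$

The matrix $\mathbf W$ is independent of $(G',V'_r)$, and $\mathbf W^\dagger\mathbf W/N'\to1$. By invariance, $F'$ has the law of $F^{(N')}_{(p+1)m,\,n+m}$, up to factors tending to $1$ on both sides. It is independent of $K$, $Q$ and the $v_r$. Label its $m\times m$ blocks by $0,\dots,p$ and set

$$
a=F'^{00},\quad b=\sum_rx_rF'^{0r},\quad \tilde b=\sum_rx_rF'^{r0},\quad c=\sum_{r,s}x_rx_sF'^{rs}.\tag{2.7}
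$$

It remains to sum (2.2) for the triple $(K,\hat Y,\hat G)$. Let $\psi=(\psi_1;\psi_2)$ solve $\psi=\hat Y+\hat G\mathcal A\psi$, and put $J=Q^{1/2}(\alpha\psi_1+\tilde\eta\psi_2)$. The sum is then $K+DJ$. The two components of the equation for $\psi$ are

$$
\psi_2=g(W'J+\eta\psi_1),\qquad \psi_1=Q^{1/2}(D+KJ+W'^\dagger\psi_2).
$$

Eliminating $\psi_2$ from the second equation and from the definition of $J$ gives

$$
(Q^{-1/2}-b)\psi_1=D+(K+a)J,\qquad (Q^{-1/2}-\tilde b)J=(\alpha+c)\psi_1 .
$$

The sum therefore equals

$$
\boxed{\;
\begin{aligned}
F&=K+D\,[1-X(K+a)]^{-1}X\,D,\\
X&=(Q^{-1/2}-\tilde b)^{-1}(\alpha+c)\,(Q^{-1/2}-b)^{-1}.
\end{aligned}\;}\tag{2.8}
$$

The series $\alpha$, $b$ and $\tilde b$ start at first order in $z$, and $c$ at second order. Hence the coefficients of $F$ up to order $k$ are continuous functions of $K,Q,v_r$ and of the coefficients of $F'$ up to order $k-2$. Induction on $k$, simultaneously for all $(m,n)$, now proves the following.

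**Result 1.** *Let $m_j=(p+1)^jM$, $n_0=0$ and $n_{j+1}=n_j+m_j$. Take independent matrices $K_j\sim\mathcal L(m_j,n_j)$, $Q_j\sim\mathcal I(m_j,n_j)$ and Gaussian Hermitian $v_{j,r}$ of size $m_j$. Define power series $F_j$ by (2.7) and (2.8), using the matrices of level $j$ and $F'=F_{j+1}$. Then the Taylor coefficients of $F$ in (1.1) converge jointly in law to those of $F_0$. Derivatives of order $k$ involve only the levels $j\le k/2$.*

At first order only level $0$ enters, and we recover the distribution of Ref. [8]. Elimination of this kind is familiar from tridiagonal matrix models; a scalar recurrence for the Cauchy ensemble appears in Ref. [17]. The feature specific to external parameters is that each step multiplies the number of channels by $p+1$.

## III. Slopes and curvatures of the eigenphases

### A. The second derivative of $S$

We drop the index of level $0$. Put $T=(1-Xa)^{-1}X$ and $U=(1+iK)D^{-1}$. Equation (2.8) becomes $F=K+D(1-TK)^{-1}TD$. Using $D^2=(1+iK)(1-iK)$, we obtain for ideal coupling

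$$
S(z)=U\,\frac{1+iT(z)}{1-iT(z)}\,U .\tag{3.1}
$$

Here $U^2=S(0)$ belongs to the circular ensemble. The series $T$ is independent of $U$, and its law is invariant under unitary conjugation.

It follows that the law of $S(z)$ is invariant under $S\to\Phi S\Phi$ for any diagonal matrix of phases $\Phi$, in agreement with Ref. [8]. Indeed, if $U'$ is the corresponding square root of $\Phi U^2\Phi$, then $\Phi U=U'O$ and $U\Phi=O^\dagger U'$, where $O$ is unitary over the field in question.

Consider a straight line $z=t(\dot E,\dot x)$ and write $T=tT_1+t^2T_2+O(t^3)$. Expanding (2.8) gives

$$
T_1=Q^{1/2}\dot\alpha\,Q^{1/2},\qquad T_2=\ell^\dagger K_1\ell,\qquad \ell=(T_1;\dot x_1Q^{1/2};\dots;\dot x_pQ^{1/2}).
$$

Here $\dot\alpha=\dot E+|\dot x|v$ with $v$ Gaussian Hermitian. The matrix $K_1\sim\mathcal L((p+1)M,M)$ is invariant and independent of $\ell$, and by (2.5) its $M\times M$ corner has the law $\mathcal L(M,M)$. The polar decomposition of $\ell$ then gives the next result.

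**Result 2.** *For ideal coupling, in the limit $N\to\infty$,*

$$
S=U\exp\big[2itT_1+2it^2T_2+O(t^3)\big]U,\qquad T_2=R^{1/2}\Lambda R^{1/2},\qquad R=T_1^2+|\dot x|^2Q,\tag{3.2}
$$

*where $K\sim\mathcal L(M,0)$, $Q\sim\mathcal I(M,0)$, $v$ and $\Lambda\sim\mathcal L(M,M)$ are independent.*

The joint law of all $M$ slopes and curvatures follows from perturbation theory in the eigenbasis of $K$:

$$
\dot\theta_m=2(T_1)_{mm},\qquad
\ddot\theta_m=4(T_2)_{mm}+4\sum_{j\ne m}|(T_1)_{mj}|^2\cot\frac{\theta_m-\theta_j}{2}.
$$

### B. One eigenphase at arbitrary coupling

We reduce arbitrary coupling to ideal coupling by a change of phases, following the idea of Ref. [9]. Let $\Theta(\theta)$ be the diagonal matrix defined by $\tan(\Theta/2)=\gamma^{-1}\tan(\theta/2)$. Its derivative is

$$
P(\theta)=\Theta'(\theta)=\frac{\gamma}{\gamma^2\cos^2(\theta/2)+\sin^2(\theta/2)} .\tag{3.3}
$$

The number $\theta$ is an eigenphase at coupling $\gamma$ exactly when $\det(S_{\rm ideal}-e^{i\Theta(\theta)})=0$.

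Fix $\theta_0$ and use the invariance above with $\Phi=e^{-i\Theta(\theta_0)/2}$. For $\theta=\theta_0+2\delta$ the condition becomes

$$
\det\big[F-P\delta-P'\delta^2+O(\delta^3)\big]=0,\tag{3.4}
$$

where $F$ again has the ideal law, and $P,P'$ are evaluated at $\theta_0$.

An eigenphase lies in $(\theta_0,\theta_0+d\theta)$ when $K$ lies in a thin layer adjoining the hypersurface $\det K=0$. At a point with unit null vector $f$, this layer has thickness $\frac12f^\dagger Pf\,d\theta$. For $P=1$ the mean density of eigenphases is $M/2\pi$. By the area (Kac–Rice) formula, for a uniformly chosen eigenphase the pair $(\theta,f)$ therefore has density $f^\dagger P(\theta)f$ relative to the uniform measure.

In a basis starting with $f$ we have $K=0\oplus K_\perp$. The Vandermonde factor gives $K_\perp$ the density

$$
\propto|\det K_\perp|^\beta\det(1+K_\perp^2)^{-\beta(M-1)/2-1}.
$$

Inverting the eigenvalues shows that $\Lambda_\perp=-K_\perp^{-1}\sim\mathcal L(M-1,1)$. The law of $T$ is unaffected by this conditioning.

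Let $(u;y)$ be the first column of $T_1$, and put $\delta=\delta_1t+\delta_2t^2+\dots$. We have

$$
F=K+D[tT_1+t^2(T_2+T_1KT_1)]D+O(t^3).
$$

Setting the Schur complement of the $\perp$ block in (3.4) to zero gives $\delta_1=u/P_{11}$ and

$$
P_{11}\delta_2+P'_{11}\delta_1^2=(T_2)_{11}+y^\dagger K_\perp y+(D_\perp y-\delta_1P_{\perp1})^\dagger\Lambda_\perp(D_\perp y-\delta_1P_{\perp1}).\tag{3.5}
$$

By (3.2) and (2.5), $(T_2)_{11}=(\rho+|y|^2)\lambda$, where $\rho=u^2+|\dot x|^2Q_{11}$ and $\lambda\sim\mathcal L(1,M)$ is independent of the other variables.

To find the law of $y$, parametrize $Q^{-1}$ by its $\perp$ block $Q_\perp^{-1}$, its off-diagonal column $-Q_\perp^{-1/2}\xi$ and the Schur complement $1/Q_{11}$. The Jacobian is $(\det Q_\perp)^{-\beta/2}$, and the density (2.1) factorizes. Thus $\xi$ is standard Gaussian, $Q_\perp\sim\mathcal I(M-1,1)$, and $\beta/(2Q_{11})$ is a gamma variable of shape

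$$
\nu=\beta M/2+1 ,
$$

all three being independent. Moreover,

$$
Q=LL^\dagger,\qquad L=\begin{pmatrix}Q_{11}^{1/2}&0\\ Q_{11}^{1/2}Q_\perp^{1/2}\xi&Q_\perp^{1/2}\end{pmatrix}.
$$

Since $\dot\alpha$ is invariant, we may take $T_1=L\dot\alpha L^\dagger$. This gives

$$
u=Q_{11}\dot\alpha_{11},\qquad y=Q_\perp^{1/2}\big(u\,\xi+Q_{11}^{1/2}\dot\alpha_{\perp1}\big).
$$

Given $u$ and $Q_{11}$, the bracket is $\sqrt\rho$ times a standard Gaussian vector.

Define the row vector $\zeta=-y^\dagger\,\mathrm{sgn}(\Lambda_\perp)/\sqrt\rho$. The law of $y$ is isotropic, so $\zeta$ is independent of $\Lambda_\perp$, $u$ and $Q_{11}$. It has exactly the law in (2.5) with $N=M$, $m=M-1$ and $n=1$.

We can now read (2.4) backwards. The three variables $(\Lambda_\perp,\zeta,\lambda)$ assemble into one matrix $\mathbf G\sim\mathcal L(M,1)$. Use the identities

$$
K_\perp+D_\perp\Lambda_\perp D_\perp=\Lambda_\perp,\qquad \Lambda_\perp D_\perp=\mathrm{sgn}(\Lambda_\perp)(1+\Lambda_\perp^2)^{1/2}.
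$$

They show that the right-hand side of (3.5) equals

$$
\omega^\dagger\mathbf G\,\omega,\qquad \omega=(\delta_1P_{\perp1};\sqrt\rho).
$$

By invariance and (2.5), this is $|\omega|^2C$, with $C\sim\mathcal L(1,1)$ independent of $\theta,f,Q_{11}$ and $\dot\alpha_{11}$. For $M=1$ the $\perp$ block is absent and $C=\lambda$. Finally,

$$
|\omega|^2=|\dot x|^2Q_{11}+\delta_1^2f^\dagger P^2f,\qquad \dot\theta=2\delta_1,\qquad\ddot\theta=4\delta_2 .
$$

**Result 3.** *Let $M$ and $\gamma$ be arbitrary and $\beta=1,2,4$. Let $(\theta,f)$ have density $f^\dagger P(\theta)f$ relative to the uniform measure on the circle times the unit sphere. Independently, take a gamma variable $\mathcal G$ of shape $\nu$, a real normal variable $\chi$ of unit variance, and $C$ with density (1.2). As $N\to\infty$, a uniformly chosen eigenphase and its time delay, slope and curvature converge jointly in law to $\theta$ and*

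$$
\boxed{\;
\begin{aligned}
\tau&=\frac{\beta}{\mathcal G\,f^\dagger Pf},\qquad
\dot\theta=\tau\Big(\dot E+\sqrt{2/\beta}\,|\dot x|\,\chi\Big),\\
\ddot\theta&=\Big(2|\dot x|^2\tau+\dot\theta^2\,\frac{f^\dagger P^2f}{f^\dagger Pf}\Big)C-\dot\theta^2\,\frac{f^\dagger P'f}{f^\dagger Pf}.
\end{aligned}\;}\tag{3.6}
$$

The first line is the known slope statistics [6,7,9]. For $\gamma=1$ it gives a time delay density $\propto\tau^{-\beta M/2-2}e^{-\beta/\tau}$, which includes the extra degree of freedom inferred from numerical data in Ref. [3] for $\beta=1$. The second line is new, and for $\gamma=1$ it reduces to (1.3).

### C. The curvature distribution for ideal coupling

By (1.3), the density of $k=\partial_E^2\theta$ is

$$
\mathcal P(k)=\frac{c_\beta\,\beta^\nu}{\Gamma(\nu)}\int_0^\infty\frac{\tau^{2\beta+1-\nu}\,e^{-\beta/\tau}}{(\tau^4+k^2)^{1+\beta/2}}\,d\tau .\tag{3.7}
$$

For $\nu>2\beta+2$ its large-$k$ behaviour follows by monotone convergence. For $\nu<2\beta+2$ we rescale $\tau$ by $|k|^{1/2}$. In the borderline case the range $1<\tau<|k|^{1/2}$ produces a logarithm. Up to constant factors,

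$$
\mathcal P(k)\sim
\begin{cases}
|k|^{-(\beta M+6)/4},&M<4+2/\beta,\\
|k|^{-\beta-2}\log|k|,&M=4+2/\beta,\\
|k|^{-\beta-2},&M>4+2/\beta .
\end{cases}\tag{3.8}
$$

The same asymptotics hold for $\partial_x^2\theta$. Its scale $2\tau+2\chi^2\tau^2/\beta$ has a power tail with the same index $\nu/2$ as $\tau^2$. The closed-system tail thus requires at least seven channels for $\beta=1$ and six for $\beta=2$. With fewer channels, large curvatures are dominated by long time delays.

For large $M$, normalize either curvature to have the same mean modulus as $C$. It then equals $sC$ with $\langle s\rangle=1$. The moments of the gamma law give

$$
\mathrm{Var}\,s=\frac{2\kappa}{\beta M}+O(M^{-2}),
$$

with $\kappa=4$ for the energy and $\kappa=1$ for an external parameter. The third and fourth central moments of $s$ are $O(M^{-2})$.

Expand $s^{-1}p_\beta(k/s)$ about $s=1$. Its fourth derivative in $s$ is bounded by $\mathrm{const}\cdot s^{-5}$, and negative moments of $s$ stay bounded. The normalized density is therefore, uniformly in $k$,

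$$
p_\beta(k)+\frac{\kappa}{\beta M}\frac{d^2}{dk^2}\big[k^2p_\beta(k)\big]+O(M^{-2}).\tag{3.9}
$$

This proves the large-$M$ statement of Ref. [3] and accounts for two observations made there. Small curvatures are in excess: for the energy, the density at $k=0$ is enhanced by exactly $\nu(\nu+1)/[(\nu-1)(\nu-2)]$ when $\nu>2$. The limit is also approached faster for an external parameter, whose leading correction is four times smaller.

For equal couplings $\gamma\neq1$, Eq. (3.6) gives instead $M\partial_x^2\theta/4\to C/P(\theta)$. This is a nontrivial scale mixture of (1.2), so the generalized Cauchy law does not hold for the unscaled curvatures.

## IV. Random parametric $S$-matrix

Equation (3.2) shows that the ansatz $S_0e^{ixV}$ of Ref. [3] lacks a heavy-tailed second-order term. Result 1 supplies the terms of all orders. To conclude that it also describes finite changes of $z$, we need a compactness estimate at complex $z$.

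Work in the real representation, with Gaussian $w$ in place of $W$, and define the polynomial

$$
\Delta_N(z)=\det\big(1-G\mathcal A(z)\big),\qquad \Delta_N(0)=1 .
$$

We first bound the average of $|\Delta_N|^2$ over the $V_r$ for $|z|\le r_0$, by the standard Grassmann method.

Write $\Delta_N(z)\Delta_N(\bar z)$ as a Grassmann integral in the eigenbasis of $H_0$, with $4\beta$ variables per level. Average over the real Gaussian matrices $X$ of Sec. II A. This produces the exponential of a quadratic form in an $N$-independent number of Grassmann bilinears, with coefficients $O(r_0^2)$. Each bilinear is a sum of identical terms over the levels.

A Hubbard–Stratonovich transformation linearizes this form, using a complex Gaussian vector $q$ of fixed dimension and scale $O(r_0)$. The integral then factorizes over the levels. Each level contributes a monic polynomial in $h_k$, homogeneous of degree $2\beta$ in $(h_k,E,\bar E,q)$. Hence

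$$
\big\langle|\Delta_N(z)|^2\big\rangle_V=\Big\langle\prod_k\prod_{i=1}^{2\beta}\Big(1+\frac{\mu_i}{h_k}\Big)\Big\rangle_q,\qquad |\mu_i|\le\mu=\mathrm{const}\,(r_0+|q|),
$$

where the $\mu_i$ do not depend on $k$. The inequality $|1+y|\le\exp(\mathrm{Re}\,y+|y|^2/2)$ bounds this by

$$
\Big\langle\prod_{|h_k|\le R}\Big(1+\frac{\mu}{|h_k|}\Big)^{2\beta}\exp\Big(2\beta\mu\Big|\sum_{|h_k|>R}h_k^{-1}\Big|+\beta\mu^2\sum_{|h_k|>R}h_k^{-2}\Big)\Big\rangle_q .\tag{4.1}
$$

By (2.3) we can choose $R$ so that, with probability arbitrarily close to one, the coefficient of $\mu^2$ is small enough for the $q$ average to converge. The number of remaining levels and the inverses $1/|h_k|$ of these levels are bounded in probability, by fact 1 of Sec. II B. Thus (4.1) is bounded in probability, uniformly in $N$.

Next put $g=(H_0-\mathcal A)^{-1}$. Averaging over $w$ bounds the mean square of the entries of $\Delta_NF$ by a constant times

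$$
|\Delta_N\,\mathrm{tr}\,g|^2+|\Delta_N|^2\|g\|_{\rm HS}^2 .
$$

The first term is $|\partial_E\Delta_N|^2$. If we introduce one more parameter $x_{p+1}$, the second is proportional to the average of $|\partial_{x_{p+1}}\Delta_N|^2$ over $V_{p+1}$, taken at $x_{p+1}=0$. Both are controlled by (4.1) and Cauchy's estimates.

The mean value inequality turns these bounds into bounds on suprema over compact sets. By Montel's theorem, the pairs $(\Delta_N,\Delta_NF)$ form a tight family of random entire functions.

Any subsequential limit $(\Delta,\Pi)$ has $\Delta(0)=1$. By Result 1, the Taylor series of $\Pi/\Delta$ has the law of $F_0$, so the law of $\Pi/\Delta$ does not depend on the subsequence. In a Skorokhod coupling, $F$ converges at every real point outside the zero set of $\Delta$, which has measure zero. Since $S$ is unitary, bounded convergence gives the last result.

**Result 4.** *With probability one, the series $F_0$ converges near $z=0$ and continues to a meromorphic function on $\mathbb C^{p+1}$. As $N\to\infty$, the function $S(z)$ of (1.1) converges in law in $L^1_{\rm loc}(\mathbb R^{p+1})$ to*

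$$
\frac{1+i\gamma^{1/2}F_0(z)\gamma^{1/2}}{1-i\gamma^{1/2}F_0(z)\gamma^{1/2}} .\tag{4.2}
$$

The ensemble (4.2) is built from the independent matrices of Result 1 alone. It reproduces the parametric statistics of the Hamiltonian model for every $M$, as requested in Ref. [3].

## V. Concluding remarks

We have extended the known first-order statistics of the chaotic $S$ matrix to derivatives of every order, in the energy and in any number of external parameters. Any fixed order is described by finitely many independent matrices. At second order this yields the exact curvature law (3.6) for all channel numbers and couplings. The generalized Cauchy law, previously associated with many channels, is an exact factor of this law at every $M$.

The results concern the band centre and Gaussian perturbations of the same symmetry class as $H_0$. Section IV identifies the law of $S$ at finite separations in $z$, but gives no closed multipoint density. Finding such a density from (2.8) remains open.
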